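# A Short Proof of Gaussian Universality for High-Dimensional Logistic Regression under Block Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian universality allows the risk of a high-dimensional estimator to be computed as if its covariates were Gaussian. Mallory, Huang and Austern (2025) established it for penalized logistic regression with block dependent observations. Their proof passes through smoothed labels, a net, an operator norm bound and a derivative along an interpolation path. We give a proof that needs none of these. Convexity compares the minimum risk with a free energy, the blocks are exchanged one at a time, and the power series of the logarithm reduces each exchange to finitely many projections. Second moments suffice in place of sub-Gaussian tails. A median argument then gives universality of the test risk, under conditions on the scale of the test problem that the original statement leaves implicit and that we show cannot be omitted.

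## 1. Introduction

Exact formulas for the risk of a high-dimensional estimator are usually derived for Gaussian covariates and then carried to other data by a universality theorem. Montanari and Saeed (2022) proved such a theorem for empirical risk minimization with independent observations whose one-dimensional projections are nearly normal. Mallory, Huang and Austern (2025), henceforth MHA, extended it to logistic regression with observations that are dependent within blocks, as happens under data augmentation.

Their proof for the training risk has four stages:

1. Mollify the labels and replace the parameter set by a net. Both errors are controlled by an operator norm bound, derived from a Bernstein inequality for dependent data.
2. Soften the minimum and differentiate it along a path from the Gaussian data to the true data.
3. Control the derivative using exponential moments and a polynomial approximation of $1/x$.
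4. Pass from one projection to many by Fourier series, and show that the resulting Gaussian expression vanishes.

Two observations remove most of this work. First, a convex risk is nearly minimal on a shrunken copy of the parameter set, so no net is needed. Second, there are $O(n)$ blocks and each contributes $O(1/n)$ to the free energy. It is therefore enough to compare two versions of one block up to $o(1/n)$, which convergence in distribution already does.

### 1.1. Model Overview

The data are pairs $(X_i,y_i)\in\mathbb R^p\times\{0,1\}$, $i\le n$. For a fixed $k$, the indices are cut into $m=\lceil n/k\rceil$ consecutive blocks $\mathcal B_1,\dots,\mathcal B_m$ of size $k$, the last of which may be shorter. For $i$ in a block $\mathcal B$, the label is

$$y_i=\mathbb I\Big(\sum_{i'\in\mathcal B}a_{ii'}X_{i'}^\top\beta^*>\varepsilon_i\Big),\tag{1}$$

where $\beta^*$ is the signal, $\varepsilon_i$ is logistic noise, and the $a_{ii'}\in[0,1]$ are deterministic. The main theorem of MHA is the case $a_{ii'}=\mathbb I(i=i')$. The general form covers the label model they use for data augmentation and costs nothing extra.

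Given a fixed $\lambda>0$ and deterministic weights $\omega_i\in[0,1]$, the empirical risk is

$$\hat R_n(\beta;\mathbf X)=\frac1n\sum_{i=1}^n\omega_i\,\ell(y_i,X_i^\top\beta)+\frac{\lambda}{2n}\|\beta\|_2^2,\qquad \ell(y,u)=\log(1+e^u)-yu.\tag{2}$$

The symbol $\mathbf X$ stands for the covariates together with their labels.

### 1.2. Summary of Results

(i) *Training risk.* We prove the training risk statement of MHA's Block Dependent Universality theorem with a weaker hypothesis (second moments) and a stronger conclusion ($L^1$ convergence). The proof consists of three short lemmas and a telescoping sum.

(ii) *Test risk.* We deduce their test risk statement by perturbing the objective at a median. Read with no restriction on the scale of the test covariate or the growth of the test loss, that statement is false. We make these restrictions explicit in Assumption 8 and give counterexamples without them.

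Sections 2 and 3 state the theorem, Section 4 discusses earlier work, and Section 5 outlines the argument. Complete proofs are in the appendices.

## 2. Definitions

As in MHA (their Section 2 and Appendix D), every minimization is over the symmetric convex body

$$\mathcal S_p=\big\{\beta\in\mathbb R^p:\ \|\beta\|_2\le \mathsf L\sqrt p,\ \ \|\beta\|_\infty\le \mathsf Lp^{(1-r)/2}\big\},$$

with $\mathsf L>0$ and $r\in(0,1/8)$ fixed. The minimizer of (2) on $\mathcal S_p$ is $\hat\beta(\mathbf X)$.

The Gaussian dataset $\mathbf G$ has jointly normal blocks with $G_i\sim\mathcal N(0,\operatorname{Var}X_i)$. Its labels are given by (1), with noise of the same law. We write $\mathbf Z$ for either dataset, $Z_i$ for its covariates, and $\sigma(t)=(1+e^{-t})^{-1}$.

Let $X_{\rm new}$ be a centered test covariate with covariance $\Sigma_{\rm new}$, and let $G_{\rm new}\sim\mathcal N(0,\Sigma_{\rm new})$. For deterministic $\beta$, set $\|\beta\|_{\rm new}=(\beta^\top\Sigma_{\rm new}\beta)^{1/2}$ and

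$$R_{\rm test}(\beta)=\mathbb E\,\ell_{\rm test}(X_{\rm new}^\top\beta,X_{\rm new}^\top\beta^*),\qquad R^G_{\rm test}(\beta)=\mathbb E\,\ell_{\rm test}(G_{\rm new}^\top\beta,G_{\rm new}^\top\beta^*).$$

The 0-1 loss, averaged over the test label, is $\ell_{\rm test}(u,v)=\mathbb I(u\ge0)\sigma(-v)+\mathbb I(u<0)\sigma(v)$.

Finally, $d_{\mathcal H}(U,V)=\sup_h\mathbb E[h(U)-h(V)]$, where $h$ ranges over functions with Lipschitz derivative and $\|h\|_\infty,\|h'\|_\infty\le1$. In particular, $d_{\mathcal H}(U,V)\le\mathbb E|U-V|$.

## 3. Universality of the Risks under Block Dependence

Assumptions 1–7 are numbered as in MHA, and Assumptions 1–3 apply to both datasets. We comment on them after the theorem.

**Assumption 1 (Block dependence).** The $m$ families $(X_i,y_i)_{i\in\mathcal B_b}$ are independent.

**Assumption 2 (Logistic model).** The labels follow (1). The noise vector is independent of the covariates and has standard logistic marginals. Its entries may be dependent within a block.

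**Assumption 3 (Scaling).** $\mathbb EX_i=0$ and $\|\operatorname{Var}X_i\|_{\rm op}\le\mathsf K/n$ for a constant $\mathsf K$.

**Assumption 4 (Signal size).** $\beta^*\in\mathcal S_p$ and $p/n\to\kappa\in(0,\infty)$.

**Assumption 5 (Gaussian approximation).** We have

$$\Delta_n:=\sup\Big|\mathbb Ef\Big(\sum_{s=1}^k\theta_sX_{i+s}^\top\beta_s\Big)-\mathbb Ef\Big(\sum_{s=1}^k\theta_sG_{i+s}^\top\beta_s\Big)\Big|\to0 .$$

The supremum is over $0\le i\le n-k$, unit vectors $\theta\in\mathbb R^k$, points $\beta_1,\dots,\beta_k\in\mathcal S_p$, and bounded $C^1$ functions $f$ with $|f'|\le1$.

The remaining assumptions concern only the test risk.

**Assumption 6 (Gaussian approximation of $X_{\rm new}$).** Uniformly over $\beta\in\mathcal S_p$ and bounded $C^1$ functions $f$ with $\|\nabla f\|\le1$,

$$\mathbb Ef(X_{\rm new}^\top\beta,X_{\rm new}^\top\beta^*)-\mathbb Ef(G_{\rm new}^\top\beta,G_{\rm new}^\top\beta^*)\to0.$$

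**Assumption 7 (Location of the Gaussian minimizer).** There are $\bar\chi,\chi_*>0$ such that $\|\beta^*\|_{\rm new}\to\chi_*$ and $\mathbb P(D_\epsilon>0)\to1$ for every $\epsilon>0$, where

$$D_\epsilon=\inf_{\beta\in\mathcal S_p,\ |\|\beta\|_{\rm new}-\bar\chi|>\epsilon}\hat R_n(\beta;\mathbf G)-\min_{\mathcal S_p}\hat R_n(\cdot\,;\mathbf G).$$

**Assumption 8 (Scale of the test problem).**

(i) The loss $\ell_{\rm test}$ is either continuous or the 0-1 loss. The variables $\ell_{\rm test}(V^\top\beta,V^\top\beta^*)$ are uniformly integrable over $n$, $\beta\in\mathcal S_p$ and $V\in\{X_{\rm new},G_{\rm new}\}$.

(ii) At least one of the following holds:

- (a) $\|\Sigma_{\rm new}\|_{\rm op}=O(1/n)$, as for the training covariates;
- (b) Assumption 7 holds with a margin: for each $\epsilon>0$ there is $\eta>0$ with $\mathbb P(D_\epsilon>\eta)\to1$.

**Theorem 1 (Block dependent universality).** *Under Assumptions 1–5, for any coupling of the two datasets,*

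$$d_{\mathcal H}\Big(\min_{\mathcal S_p}\hat R_n(\cdot\,;\mathbf X),\min_{\mathcal S_p}\hat R_n(\cdot\,;\mathbf G)\Big)\le\mathbb E\Big|\min_{\mathcal S_p}\hat R_n(\cdot\,;\mathbf X)-\min_{\mathcal S_p}\hat R_n(\cdot\,;\mathbf G)\Big|\to0.\tag{3}$$

*If Assumptions 6–8 hold as well, then*

$$\big|R_{\rm test}(\hat\beta(\mathbf X))-R^G_{\rm test}(\hat\beta(\mathbf G))\big|\xrightarrow{\mathbb P}0.\tag{4}$$

We prove (3) in Appendix A and (4) in Appendix B. If the unconstrained minimizers lie in $\mathcal S_p$ with probability tending to one, then (4) and the convergence in $d_{\mathcal H}$ also hold for the unconstrained problem.

### 3.1. Discussion of Assumptions

Assumptions 1, 2 and 4–7 are those of MHA, with the independence used in their proof written out. Assumption 3 is weaker than their sub-Gaussian condition $\|X_i\|_{\psi_2}=O(n^{-1/2})$.

Assumption 8 is absent from their statement, and neither of its parts can be dropped (Appendix C). It covers the cases that their argument addresses:

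- Their proof treats the 0-1 loss and Lipschitz losses. These satisfy part (i), because the test projections have bounded second moments (Lemma 6).
- They transfer the event $\{D_\epsilon>0\}$ from $\mathbf G$ to $\mathbf X$ by convergence in distribution. This step requires the margin in (b), and their verification of Assumption 7 for data augmentation is stated with such a margin.
- If $X_{\rm new}$ obeys the same sub-Gaussian bound as their training data, then (a) holds, and (i) holds for every continuous loss of at most exponential growth.

Under (a) and for a continuous loss, our proof does not use Assumption 7 at all.

## 4. Related Literature

*Universality.* Lindeberg's replacement method was applied to statistical learning by Korada and Montanari (2011), and to strongly convex random feature models by Hu and Lu (2023). The closest predecessor of our argument is Montanari and Saeed (2022). From them we take the soft minimum, the reduction to finitely many projections through a polynomial, and the idea of studying the test risk by perturbing the objective. Their interpolation underlies MHA and the work on ellipsoid fitting by Bandeira and Maillard (2025) and Misiakiewicz and Wen (2026). Koehler and Sohn (2026) take a different route for the squared loss. Zhang et al. (2026) treat convex losses with independent observations under a Poincaré inequality.

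*Perceptrons and spin glasses.* Nakajima and Sun (2022) prove universality for Ising perceptrons by combining estimates for one added constraint with a multivariate central limit theorem. Lemma 5 follows the same strategy. Expanding the logarithm of a Gibbs average in replicas is a standard device for diluted spin glasses (Franz and Leone, 2003; Panchenko and Talagrand, 2004).

*Convex optimization.* Lemma 3 uses the shrinking argument familiar from universal portfolios (Blum and Kalai, 1999). A related bound for Gibbs measures on convex bodies appears in Kalai and Vempala (2006). Our contribution is to combine these ideas so that no uniform control of the design matrix, and no derivative in the data, is needed.

## 5. Proof Overview

*Training risk.* We replace the minimum by a free energy at inverse temperature $\alpha n$, integrating over all of $\mathcal S_p$. By convexity, the expected error is $O((1+\log\alpha)/\alpha)$. Adding a block multiplies the partition function by an average $W\in(0,1]$, taken under a measure that is independent of that block. The $j$-th moment of $1-W$ involves only $k(j+1)$ projections, so Assumption 5 matches it asymptotically with its Gaussian counterpart. The series $-\log W=\sum_j(1-W)^j/j$ then matches $\mathbb E\log W$. Summing over blocks compares the mean free energies, and the Efron–Stein inequality gives concentration.

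*Test risk.* The Gaussian test risk depends on both $\|\hat\beta\|_{\rm new}$ and the overlap $\hat\beta^\top\Sigma_{\rm new}\beta^*$. MHA track only the first, and we handle both by one argument. We penalize such a statistic for exceeding its median under $\mathbf G$. With probability at least one half, this leaves the Gaussian minimum unchanged. By concentration and universality, the penalty is then asymptotically free for both datasets. Near-minimizers are close to the minimizer, so the statistic cannot exceed the median by much. The other direction is symmetric.

## 6. Conclusion and Future Work

Block dependent universality for logistic regression follows from convexity, second moments and the normality of projections. This removes the sub-Gaussian hypothesis from the theorem, an extension that MHA proposed. We have not treated their separate results on $m$-dependence, mixing, or the convex Gaussian min-max theorem. It would be interesting to know whether second moments also suffice for mixing data.

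---

Appendix A proves (3), Appendix B proves (4), and Appendix C contains the counterexamples. Constants $C$ do not depend on $n$ or $\alpha$. Besides basic facts about weak convergence, we use two textbook results.

- **Efron–Stein inequality** (Boucheron et al., 2013, Theorem 3.1). Let $F$ be a square-integrable function of independent $\xi_1,\dots,\xi_m$, and let $F^{-b}$ be any square-integrable function of $(\xi_c)_{c\ne b}$. Then $\operatorname{Var}F\le\sum_b\mathbb E(F-F^{-b})^2$.
- **Bounded Lipschitz convergence** (Dudley, 2002, Theorem 11.3.3). If $U_n\to U$ in law in $\mathbb R^d$, then $\mathbb E\phi(U_n)\to\mathbb E\phi(U)$ uniformly over 1-Lipschitz $\phi$ with $|\phi|\le1$.

## Appendix A. Proof of (3): Training Risk Universality

### A.1. Generalized Theorem

Call a sequence of deterministic continuous functions $\psi=\psi_n:\mathcal S_p\to\mathbb R$ *admissible* if, for some constant $\mathsf D$,

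$$\psi\big((1-t)\beta+t\gamma\big)\le\psi(\beta)+\mathsf Dt\qquad\text{for all }\beta,\gamma\in\mathcal S_p,\ t\in[0,1].\tag{5}$$

Write $M_\psi(\mathbf Z)=\min_{\mathcal S_p}\big(\hat R_n(\cdot\,;\mathbf Z)+\psi\big)$.

**Theorem 2.** *Under Assumptions 1–5, for every admissible $\psi$ and for $\mathbf Z\in\{\mathbf X,\mathbf G\}$,*

$$\mathbb E\big|M_\psi(\mathbf Z)-\mathbb EM_\psi(\mathbf G)\big|\to0.$$

Taking $\psi=0$ and using the triangle inequality gives (3). Other choices of $\psi$ are needed only for the test risk.

### A.2. Definitions

The loss $\ell(y,\cdot)$ is convex and 1-Lipschitz, and $0\le\ell(y,u)\le1+|u|$. Let

$$h_b(\beta;\mathbf Z)=\sum_{i\in\mathcal B_b}\omega_i\,\ell(y_i,Z_i^\top\beta)$$

be the loss of block $b$. By Assumptions 3 and 4, uniformly over $\beta\in\mathcal S_p$, $i$ and $b$,

$$\mathbb E(Z_i^\top\beta)^2\le C,\qquad \mathbb E\,h_b(\beta;\mathbf Z)^2\le C,\qquad \mathbb E\,\hat R_n(\beta;\mathbf Z)\le C.\tag{6}$$

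Fix $\alpha\ge1$, and let $\nu$ be the uniform probability measure on $\mathcal S_p$. Define the free energy

$$F(\mathbf Z)=-\frac1{\alpha n}\log\int e^{-\alpha n(\hat R_n(\beta;\mathbf Z)+\psi(\beta))}\,\nu(d\beta).$$

For a probability measure $\mu$ on $\mathcal S_p$, define

$$W_b(\mu;\mathbf Z)=\int e^{-\alpha h_b(\beta;\mathbf Z)}\,\mu(d\beta)\in(0,1].$$

### A.3. Three Lemmas

**Lemma 3 (Soft minimum).** $\ \mathbb E|F(\mathbf Z)-M_\psi(\mathbf Z)|\le C(1+\log\alpha)/\alpha$.

*Proof.* Since $\nu$ is a probability measure, $F\ge M_\psi$. For the other direction, let $\beta^\circ$ attain $M_\psi$, and put $t=1/\alpha$ and $T\beta=(1-t)\beta^\circ+t\beta$. Since $\hat R_n$ is convex and nonnegative, (5) gives

$$(\hat R_n+\psi)(T\beta)\le M_\psi+t\big(\hat R_n(\beta)+\mathsf D\big).$$

The map $T$ sends $\mathcal S_p$ into itself and has Jacobian $t^p$. Restricting the integral to $T\mathcal S_p$ and applying Jensen's inequality,

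$$e^{-\alpha nF}\ge t^p\int e^{-\alpha n(\hat R_n+\psi)(T\beta)}\,\nu(d\beta)\ge t^p\exp\Big(-\alpha nM_\psi-n\int\hat R_n\,d\nu-n\mathsf D\Big).$$

Hence $F-M_\psi\le\alpha^{-1}\big(\frac pn\log\alpha+\int\hat R_n\,d\nu+\mathsf D\big)$. Take expectations and use (6). ∎

**Lemma 4 (Finitely many projections).** *Fix $j\ge1$. For a block $\mathcal B$ and $\beta_0,\dots,\beta_j\in\mathcal S_p$, let $P_{\mathbf Z}=(Z_i^\top\beta_s)_{i\in\mathcal B,\,0\le s\le j}$. Then*

$$\mathbb E\phi(P_{\mathbf X})-\mathbb E\phi(P_{\mathbf G})\to0,$$

*uniformly over the block, the points $\beta_s$, and all 1-Lipschitz $\phi$ with $|\phi|\le1$.*

*Proof.* Let $t=(t_{is})\neq0$ and $c=\sqrt k\,\|t\|_1$. Since $\mathcal S_p$ is convex and symmetric, it contains $\gamma_i=\sum_st_{is}\beta_s/\|t\|_1$. Moreover,

$$\langle t,P_{\mathbf Z}\rangle=c\sum_{i\in\mathcal B}k^{-1/2}Z_i^\top\gamma_i .$$

Apply Assumption 5 to $f(x)=\cos(cx)/c$ and $f(x)=\sin(cx)/c$, padding a short last block with $\gamma_i=0$. It follows that the characteristic functions of $P_{\mathbf X}$ and $P_{\mathbf G}$ differ at $t$ by at most $2c\Delta_n$.

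Suppose the lemma fails along some sequence of choices. By (6), both vectors are tight. So along a subsequence, their dimension is constant and both converge in law. The limits have the same characteristic function, hence coincide. This contradicts bounded Lipschitz convergence. ∎

**Lemma 5 (Exchanging one block).** *For every $b$ and every deterministic $\mu$, we have $\mathbb E\big(\log W_b(\mu;\mathbf Z)\big)^2\le C\alpha^2$. Moreover, for fixed $\alpha$,*

$$\delta_n:=\sup_{b,\mu}\big|\mathbb E\log W_b(\mu;\mathbf X)-\mathbb E\log W_b(\mu;\mathbf G)\big|\to0.$$

*Proof.* Write $W_{\mathbf Z}=W_b(\mu;\mathbf Z)$. Jensen's inequality gives $0\le-\log W_{\mathbf Z}\le\alpha\int h_b\,d\mu$, so the first claim follows from (6).

For $w\in(0,1]$ we have $-\log w=\sum_{j\ge1}(1-w)^j/j$. In the square of this series, the coefficient of $(1-w)^j$ is

$$\sum_{a=1}^{j-1}\frac1{a(j-a)}\ge\frac{\log j}{j}.$$

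Therefore $\sum_{j>J}(1-w)^j/j\le(\log w)^2/\log J$ for every $J\ge2$. Combined with the first claim, this gives

$$\big|\mathbb E\log W_{\mathbf X}-\mathbb E\log W_{\mathbf G}\big|\le\sum_{j=1}^J\big|\mathbb E(1-W_{\mathbf X})^j-\mathbb E(1-W_{\mathbf G})^j\big|+\frac{C\alpha^2}{\log J}.\tag{7}$$

We now show that each summand tends to zero uniformly in $b$ and $\mu$. Put $\beta_0=\beta^*$. Writing the $j$-th power as a $j$-fold integral and integrating out the noise,

$$\mathbb E(1-W_{\mathbf Z})^j=\int\mathbb E\phi(P_{\mathbf Z})\,\mu(d\beta_1)\cdots\mu(d\beta_j),$$

where

$$\phi(v)=\mathbb E_\varepsilon\prod_{s=1}^j\Big(1-e^{-\alpha\sum_{i\in\mathcal B_b}\omega_i\ell(y_i(v),v_{is})}\Big),\qquad y_i(v)=\mathbb I\Big(\sum_{i'\in\mathcal B_b}a_{ii'}v_{i'0}>\varepsilon_i\Big).$$

The function $\phi$ is the same for both datasets and takes values in $[0,1]$. With the labels held fixed, the product is $\alpha$-Lipschitz for $\|\cdot\|_1$. The logistic density is at most $1/4$, so moving from $v$ to $v'$ changes some label with probability at most $k\|v-v'\|_1/4$. Thus $\phi$ is $(\alpha+k/4)$-Lipschitz for $\|\cdot\|_1$, and Lemma 4 applies to a fixed multiple of it.

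By (7), $\limsup_n\delta_n\le C\alpha^2/\log J$. Let $J\to\infty$. ∎

### A.4. Proof of Theorem 2

The claim involves only the separate laws of $\mathbf X$ and $\mathbf G$, so we take them independent. For any dataset $\mathbf Z$, let $F^{-b}$ be the free energy with the loss of block $b$ deleted. Let $\mu^{-b}$ be the corresponding Gibbs measure, whose density with respect to $\nu$ is proportional to $\exp\big(-\alpha n(\hat R_n+\psi)+\alpha h_b\big)$. Both depend only on the other blocks, and

$$F(\mathbf Z)=F^{-b}-\frac1{\alpha n}\log W_b(\mu^{-b};\mathbf Z).\tag{8}$$

Let $\mathbf Z^{(b)}$ take its first $b$ blocks, with their labels, from $\mathbf X$ and the rest from $\mathbf G$. The datasets $\mathbf Z^{(b)}$ and $\mathbf Z^{(b-1)}$ share $F^{-b}$ and $\mu^{-b}$, and these are independent of both versions of block $b$. Conditioning on the other blocks, (8) and Lemma 5 give

$$\big|\mathbb EF(\mathbf Z^{(b)})-\mathbb EF(\mathbf Z^{(b-1)})\big|\le\frac{\delta_n}{\alpha n}.$$

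Summing over the $m\le n$ blocks,

$$|\mathbb EF(\mathbf X)-\mathbb EF(\mathbf G)|\le\delta_n/\alpha\to0 .$$

The same conditioning and the Efron–Stein inequality give, for either dataset,

$$\operatorname{Var}F(\mathbf Z)\le\sum_{b=1}^m\mathbb E\big(F(\mathbf Z)-F^{-b}\big)^2\le m\,\frac{C\alpha^2}{(\alpha n)^2}\le\frac Cn .$$

Hence $\mathbb E|F(\mathbf Z)-\mathbb EF(\mathbf G)|\to0$. By Lemma 3,

$$\limsup_n\mathbb E\big|M_\psi(\mathbf Z)-\mathbb EM_\psi(\mathbf G)\big|\le C(1+\log\alpha)/\alpha.$$

Let $\alpha\to\infty$. ∎

## Appendix B. Proof of (4): Test Risk Universality

### B.1. Near-Minimizers

Let $\psi$ be admissible. By Theorem 2, there is one deterministic sequence $d_n$ such that $M_\psi(\mathbf Z)-M_0(\mathbf Z)-d_n\xrightarrow{\mathbb P}0$ for both datasets. If $M_\psi(\mathbf G)=M_0(\mathbf G)$ with probability bounded away from zero, then $d_n\to0$. Thus

$$\liminf_n\mathbb P\big(M_\psi(\mathbf G)=M_0(\mathbf G)\big)>0\quad\Longrightarrow\quad M_\psi(\mathbf Z)-M_0(\mathbf Z)\xrightarrow{\mathbb P}0\ \text{ for }\mathbf Z\in\{\mathbf X,\mathbf G\}.\tag{9}$$

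Call a random sequence $\beta_n\in\mathcal S_p$ a *near-minimizer* for $\mathbf Z$ if $\hat R_n(\beta_n;\mathbf Z)-M_0(\mathbf Z)\xrightarrow{\mathbb P}0$.

**Lemma 6 (Stability).** *Under Assumptions 1–5 and 8(ii):*

1. *$\sup_{\beta\in\mathcal S_p}\|\beta\|_{\rm new}\le C$. Consequently, any deterministic $\psi$ that is Lipschitz on $\mathcal S_p$ for $\|\cdot\|_{\rm new}$, uniformly in $n$, is admissible.*
2. *For either dataset, every near-minimizer satisfies $\|\beta_n-\hat\beta(\mathbf Z)\|_{\rm new}\xrightarrow{\mathbb P}0$.*

*Proof under (a).* Here $\|\beta\|_{\rm new}^2\le C\|\beta\|_2^2/n$, which gives the first claim. The second follows from strong convexity on the convex set $\mathcal S_p$:

$$\frac\lambda{2n}\|\beta_n-\hat\beta(\mathbf Z)\|_2^2\le\hat R_n(\beta_n;\mathbf Z)-M_0(\mathbf Z).$$

*Proof under (b).* Let $\gamma_n$ maximize $\|\cdot\|_{\rm new}$ on $\mathcal S_p$, and let $\eta$ be the margin for $\epsilon=1$. By (6) and Markov's inequality, $\hat R_n(\gamma_n;\mathbf G)\le C_1$ with probability at least $1/2$, for some constant $C_1$. Put $t=\min(1,\eta/C_1)$. On this event, convexity shows that $(1-t)\hat\beta(\mathbf G)+t\gamma_n$ has risk at most $M_0(\mathbf G)+\eta$. If also $D_1>\eta$, then this point and $\hat\beta(\mathbf G)$ both have seminorm at most $\bar\chi+1$. The two events intersect for large $n$, so $t\|\gamma_n\|_{\rm new}\le2(\bar\chi+1)$. This proves the first claim.

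Now fix $\epsilon>0$ with margin $\eta$, and set

$$\psi(\beta)=-c\,\big(|\|\beta\|_{\rm new}-\bar\chi|-\epsilon\big)_+,$$

where the constant $c>0$ is so small that $\psi\ge-\eta$ on $\mathcal S_p$. On the event $\{D_\epsilon>\eta\}$ we have $M_\psi(\mathbf G)=M_0(\mathbf G)$. By (9), any near-minimizer satisfies

$$0\ge\psi(\beta_n)\ge M_\psi(\mathbf Z)-\hat R_n(\beta_n;\mathbf Z)\xrightarrow{\mathbb P}0.$$

As $\epsilon$ is arbitrary, $\|\beta_n\|_{\rm new}\xrightarrow{\mathbb P}\bar\chi$. The same holds for $\hat\beta=\hat\beta(\mathbf Z)$ and for $(\beta_n+\hat\beta)/2$, which are also near-minimizers. By the parallelogram law,

$$\|\beta_n-\hat\beta\|_{\rm new}^2=2\|\beta_n\|_{\rm new}^2+2\|\hat\beta\|_{\rm new}^2-4\big\|\tfrac12(\beta_n+\hat\beta)\big\|_{\rm new}^2\xrightarrow{\mathbb P}0.\qquad∎$$

### B.2. Proof of (4)

**Step 1: concentration at a median.** Let $\Gamma(\beta)$ be the $2\times2$ covariance matrix of $(G_{\rm new}^\top\beta,G_{\rm new}^\top\beta^*)$, and let $q(\beta)$ be one of its entries. By Lemma 6, $q$ is bounded and Lipschitz on $\mathcal S_p$ for $\|\cdot\|_{\rm new}$, uniformly in $n$. Let $q_n$ be a median of $q(\hat\beta(\mathbf G))$, and take the admissible function $\psi=(q-q_n)_+$.

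With probability at least $1/2$, we have $\psi(\hat\beta(\mathbf G))=0$ and hence $M_\psi(\mathbf G)=M_0(\mathbf G)$. So (9) applies. If $\beta_n$ is a measurably chosen minimizer of $\hat R_n(\cdot\,;\mathbf Z)+\psi$, then

$$\big[\hat R_n(\beta_n;\mathbf Z)-M_0(\mathbf Z)\big]+\psi(\beta_n)=M_\psi(\mathbf Z)-M_0(\mathbf Z)\xrightarrow{\mathbb P}0.$$

Both terms on the left are nonnegative, so both tend to zero in probability. In particular, $\beta_n$ is a near-minimizer, and Lemma 6 gives $\psi(\hat\beta(\mathbf Z))\xrightarrow{\mathbb P}0$.

Repeating the argument with $\psi=(q_n-q)_+$ yields $q(\hat\beta(\mathbf Z))-q_n\xrightarrow{\mathbb P}0$. Thus there is a bounded deterministic sequence of matrices $\Gamma_n$ such that

$$\Gamma(\hat\beta(\mathbf X))-\Gamma_n\xrightarrow{\mathbb P}0\qquad\text{and}\qquad\Gamma(\hat\beta(\mathbf G))-\Gamma_n\xrightarrow{\mathbb P}0.$$

**Step 2: from covariances to risks.** Every subsequence has a further subsequence along which $\Gamma_n$ converges to some $\Gamma_\infty$ and both random matrices converge to $\Gamma_\infty$ almost surely. We work along such a subsequence.

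Let $\beta_n\in\mathcal S_p$ be any deterministic sequence with $\Gamma(\beta_n)\to\Gamma_\infty$. Then $(G_{\rm new}^\top\beta_n,G_{\rm new}^\top\beta^*)$ converges in law to $(U,V)\sim\mathcal N(0,\Gamma_\infty)$. Assumption 6, applied to rescaled sines and cosines, gives the same limit for $(X_{\rm new}^\top\beta_n,X_{\rm new}^\top\beta^*)$.

The loss is almost surely continuous at $(U,V)$. This needs checking only for the 0-1 loss, whose discontinuities lie on $\{u=0\}$. Assumption 7 implies $\|\hat\beta(\mathbf G)\|_{\rm new}\xrightarrow{\mathbb P}\bar\chi$, so $\operatorname{Var}U=\bar\chi^2>0$ and this line has probability zero.

By the continuous mapping theorem and uniform integrability, both $R_{\rm test}(\beta_n)$ and $R^G_{\rm test}(\beta_n)$ converge to $\mathbb E\,\ell_{\rm test}(U,V)$. Applying this pathwise to $\hat\beta(\mathbf X)$ and $\hat\beta(\mathbf G)$ shows that the difference in (4) tends to zero almost surely along the subsequence. This proves (4). ∎

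## Appendix C. Assumption 8 Cannot Be Omitted

Some integrability condition on the loss is needed. For the locally Lipschitz loss $\ell_{\rm test}(u,v)=e^{u^4}$, Assumption 7 makes $R^G_{\rm test}(\hat\beta(\mathbf G))$ infinite with probability tending to one. The next example concerns part (ii).

**Proposition 7.** *There is a model with sub-Gaussian covariates, $\|X_i\|_{\psi_2}=O(n^{-1/2})$, and a bounded Lipschitz test loss, for which Assumptions 1–7 hold and (4) fails.*

*Proof.* Take $p=n$ and $k=\lambda=\mathsf L=\omega_i=a_{ii}=1$, with independent noise variables. Let $\beta^*=e_p$ and $Q=I-e_pe_p^\top$. Set $X_i=\xi_iN_i$, where $\xi_i\sim\text{Bernoulli}(n^{-2})$ and $N_i\sim\mathcal N(0,Q/n)$ are all independent. Then $G_i\sim\mathcal N(0,n^{-3}Q)$. Finally, let

$$X_{\rm new}\sim\mathcal N(0,\,nQ+e_pe_p^\top),\qquad \ell_{\rm test}(u,v)=\min(|u|,1).$$

Assumptions 1–4 and 6 and the sub-Gaussian bound are immediate. Assumption 5 holds because every projection along $\mathcal S_p$ has variance at most $n^{-2}$.

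With probability at least $1-1/n$, all the $X_i$ vanish. In that case $\hat\beta(\mathbf X)=0$, and its test risk is zero.

For the Gaussian data, $G_i^\top\beta^*=0$, so the labels are fair coins independent of the covariates. Hence

$$g:=\sum_i\big(y_i-\tfrac12\big)G_i\sim\mathcal N\big(0,Q/(4n^2)\big),\qquad \sqrt n\,\|g\|_2\xrightarrow{\mathbb P}\tfrac12.$$

The unconstrained minimizer $b$ solves $b=\sum_i(y_i-\sigma(G_i^\top b))G_i$. Therefore $b=Qb$ and

$$\|b-g\|_2\le\tfrac14\|b\|_2\sum_i\|G_i\|_2^2,\qquad\text{where }\ \mathbb E\sum_i\|G_i\|_2^2\le\frac1n.$$

It follows that $\|b\|_{\rm new}=\sqrt n\,\|b\|_2\xrightarrow{\mathbb P}1/2$. In particular, with probability tending to one, $b\in\mathcal S_p$ and so $b=\hat\beta(\mathbf G)$.

The minimizer is unique, so by compactness $D_\epsilon>0$ whenever $|\|\hat\beta(\mathbf G)\|_{\rm new}-1/2|<\epsilon$. Thus Assumption 7 holds with $\bar\chi=1/2$ and $\chi_*=1$. However, for a standard normal $N$,

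$$R^G_{\rm test}(\hat\beta(\mathbf G))\xrightarrow{\mathbb P}\mathbb E\min(|N|/2,1)>0,$$

so (4) fails. ∎
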